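\documentclass[11pt, oneside]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Che}{\mathalpha}{cyrletters}{"51}
\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Car}{\mathsf{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

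\title{\textbf{TAMAGAWA NUMBERS AND TATE-SHAFAREVICH SETS OF INNER FORMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
As a connected linear algebraic group over a global function field runs through its inner forms, the product of its Tamagawa number and the size of its Tate-Shafarevich set stays between two positive constants. For every non-commutative wound unipotent group, the two factors tend to $0$ and $\infty$ along suitable inner forms. These results answer questions of Rosengarten. We also show that the product can take infinitely many values on one inner class, and that $\tau(U)$, $\#\Sha(U)$ and $\Ext^1(U,\Gm)$ can be prescribed independently for wound unipotent $U$. In particular, $\#\Sha(U)$ can be any positive integer.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The invariants}

Let $k$ be a global function field of characteristic $p$, and let $G$ be a connected linear algebraic $k$-group. We study three invariants of $G$: its Tamagawa number $\tau(G)$ \cite[Ch.\,I]{oesterle}, its Tate-Shafarevich set
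\[
\Sha(G):=\ker\Big(\HH^1(k,G)\longrightarrow\prod_v\HH^1(k_v,G)\Big),
\]
and the group $\Ext^1(G,\Gm)$ of extensions of $G$ by $\Gm$. All three are finite; see \cite[\S1.3]{conrad} and \cite[\S1.2]{rospred}. We put $e(G):=\#\Ext^1(G,\Gm)$.

An \emph{inner form} of $G$ is a twist of $G$ by a class in $\HH^1(k,G/Z_G)$, where $Z_G$ is the center. The group $G$ is \emph{pseudo-reductive} if its $k$-unipotent radical $\mathscr R_{u,k}(G)$ is trivial. A smooth connected unipotent $k$-group is \emph{wound} if it has no subgroup isomorphic to $\Ga$.

\subsection{Earlier results}

Rosengarten extended Sansuc's formula for reductive groups as follows.

\begin{theorem}$($\cite[Thms.\,1.1, 1.4]{rospred}$)$\label{formula}
If $G$ is commutative or pseudo-reductive, then $\tau(G)\cdot\#\Sha(G)=e(G)$, and neither factor on the left changes under inner twisting.
\end{theorem}

In \cite{rospath} he showed that both assertions fail for certain $2$-dimensional wound groups constructed by Gabber. The formula fails over $\F_{p^{2n}}(T)$ \cite[Thm.\,3.8]{rospath}. Over every $k$, Gabber's groups have inner forms with arbitrarily small $\tau$ and arbitrarily large $\Sha$ \cite[Thm.\,1.8]{rospath}.

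The same paper has two relevant positive results. First, $\tau$ is bounded above on every inner class \cite[Thm.\,1.11]{rospath}. Second, $\tau\cdot\#\Sha$ is bounded above and below on the inner class of $G$ if $G$ is a central extension, with smooth connected kernel, of a commutative group that has trivial $\Sha$ or finitely many $k$-points \cite[Prop.\,4.1]{rospath}. Rosengarten asks in \cite[Rmk.\,5.2]{rospath} whether the behavior of Gabber's groups, and this two-sided bound, persist for all non-commutative wound groups.

\subsection{Bounds and pathologies for general groups}

Both answers are affirmative, and the bound needs no hypothesis on the group.

\begin{theorem}\label{bounded}
Let $G$ be any connected linear algebraic $k$-group. There are constants $c_1,c_2>0$ such that every inner form $G'$ of $G$ satisfies
\[
c_1\le\tau(G')\cdot\#\Sha(G')\le c_2.
\]
\end{theorem}

\begin{theorem}\label{allwound}
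Let $U$ be any non-commutative wound unipotent $k$-group. For all $\epsilon,M>0$, some inner form $U'$ of $U$ satisfies $\tau(U')<\epsilon$ and $\#\Sha(U')>M$.
\end{theorem}

We prove Theorem \ref{bounded} by way of the \emph{mass}
\[
\sigma(G):=\sum_{x\in\Sha(G)}\tau(G_x),
\]
where $G_x$ is the twist of $G$ by $x$. For unipotent groups our bounds on the mass are explicit. A \emph{$p$-filtration} of a smooth connected unipotent group $U$ is a chain $U=U_1\supset U_2\supset\dots\supset U_{m+1}=1$ of smooth connected subgroups with $[U_i,U_j]\subset U_{i+j}$ and $U_i^p\subset U_{pi}$. Here $U_i:=1$ for $i>m$. Every wound group has one (Lemma \ref{tower}).

\begin{theorem}\label{massunip}
Given a $p$-filtration of $U$, put $e_i:=e(U_i/U_{i+1})$. Every inner form $U'$ of $U$ satisfies
\[
e_1\prod_{i\ge2}e_i^{1-i}\le\sigma(U')\le e_1\prod_{i\ge2}e_i.
\]
For every $k$ and every $s\ge0$, each bound is attained by a filtered group with $U_3=1$ and $e_2=p^s$.
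\end{theorem}

We do not know whether the exponents $1-i$ are optimal for $i\ge3$.

The natural strengthening of Theorem \ref{bounded} would say that the product takes finitely many values on each inner class. This is false.

\begin{theorem}\label{infinite}
Over every $k$ there is a wound unipotent group which, for infinitely many integers $r$, has an inner form $U'$ with
\[
\tau(U')\cdot\#\Sha(U')=1+(p-1)p^{-r}.
\]
\end{theorem}

Finally, we determine how badly the formula in Theorem \ref{formula} can fail. For unipotent $U$, the number $\tau(U)$ lies in $p^\Z$ and $\Ext^1(U,\Gm)$ is a finite abelian $p$-group (see \S\ref{prelim}). There is no other constraint.

\begin{theorem}\label{independent}
Let $k$ be any global function field of characteristic $p$. Let $a\in\Z$, let $N\ge1$ be an integer, and let $E$ be a finite abelian $p$-group. There is a wound unipotent $k$-group $U$ of nilpotency class at most $2$ such that
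\[
\tau(U)=p^a,\qquad\#\Sha(U)=N,\qquad\Ext^1(U,\Gm)\simeq E.
\]
\end{theorem}

The paper is arranged as follows. Section \ref{prelim} collects background. In \S\ref{masssec} we bound the mass. The obstructions to lifting a locally trivial torsor along a central series turn out to be a bounded number of polynomials of bounded degree over $\F_p$, so Warning's theorem makes them vanish a positive proportion of the time. In \S\ref{localtriv} we show that the terms of $\sigma(G')$ have comparable size, which gives Theorem \ref{bounded}. Theorem \ref{allwound} is proved in \S\ref{allwoundsec}. In \S\ref{dualsec} we construct some commutative groups in duality, and in \S\ref{heissec} we use the associated Heisenberg groups to prove Theorems \ref{infinite} and \ref{independent} and the sharpness in Theorem \ref{massunip}.

\subsection{Notation and conventions}

Algebraic groups are smooth, connected and affine, except for scheme-theoretic centers and intersections. We write $k_s$ for a separable closure, $\Gamma:={\rm Gal}(k_s/k)$, $\A$ for the adeles of $k$, and $\A_s:=\A\otimes_kk_s$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. When twisting by a class we choose a cocycle, and we use the formalism of \cite[Ch.\,I, \S5]{serre}. References to Rosengarten's papers follow their arXiv numbering.

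We use the following standard consequences of Lang's theorem and Hensel's lemma; see \cite[Ch.\,I, III]{oesterle}. The set $\HH^1(\Gamma,G(\A_s))=\HH^1(\A,G)$ consists of the almost everywhere trivial elements of $\prod_v\HH^1(k_v,G)$. A surjection $G\to H$ with smooth connected kernel is open on $\A$-points and surjective on $\A_s$-points. It is surjective on $\A$-points if it is so on $k_v$-points for all $v$.

\section{Central extensions and wound groups}\label{prelim}

In this section we recall the results that we need and prove two lemmas on wound groups.

Let $1\to W\to G\xrightarrow{\pi}H\to1$ be exact, with $W$ unipotent and $\pi(G(\A))$ normal in $H(\A)$. Oesterl\'e's formula (\cite[Ch.\,III, \S5.3]{oesterle}, \cite[Lemma 3.7]{rospath}) says that $I:=[H(\A):\pi(G(\A))H(k)]$ is finite and
\begin{equation}\label{oes}
\tau(G)\cdot I=\tau(W)\,\tau(H)\cdot\#\ker(\Sha(W)\to\Sha(G)).
\end{equation}
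If $W$ is central, then the connecting map $\delta:H(\A)\to\HH^1(\A,W)$ is a homomorphism with kernel $\pi(G(\A))$. So (\ref{oes}) applies, and
\begin{equation}\label{central}
I=[\delta(H(\A)):\delta(H(k))],\qquad\tau(G)\le e(W)\,\tau(H).
\end{equation}
For unipotent $U$, the group $\Ext^1(U,\Gm)=\Ext^1(U^{\rm ab},\Gm)$ is a $p$-group \cite[Lemma 3.6]{rospath}. Theorem \ref{formula} and induction along a central series then give $\tau(U)\in p^\Z$.

Let $W$ be commutative unipotent. Then $W(\A)/W(k)$ is compact \cite[Ch.\,IV, \S1.3]{oesterle} and $\HH^2(k,W)=0$. Tate duality \cite[\S1.2]{rostate} says that the connecting maps give a perfect pairing $\HH^1(k_v,W)\times\Ext^1(W_{k_v},\Gm)\to\Br(k_v)$, and that
\begin{equation}\label{che}
\Che(W):=\coker\big(\HH^1(k,W)\to\HH^1(\A,W)\big)\quad\text{has order }e(W).
\end{equation}
For this formulation, see \cite[Rmk.\,1.5 and the proof of Thm.\,3.9]{rospath}.

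We use the following parts of Tits' theory \cite[App.\,B]{cgp}. Woundness and splitness are insensitive to separable extension, and tori act trivially on wound groups. A wound group $U$ has a central series $1=U^0\subset\dots\subset U^l=U$ with each $U/U^j$ wound and each $U^{j+1}/U^j$ killed by $p$. A commutative $p$-torsion wound group is the kernel of an additive polynomial $\Ga^n\to\Ga$ whose principal part (the sum of the leading terms in the separate variables) has no nontrivial zero in $k^n$. We also need:

\begin{theorem}$($\cite[Thm.\,1.8]{rosperma}$)$\label{totaro}
For every commutative $p$-torsion wound $k$-group $W$ there is an exact sequence $1\to T\to E\to W\to1$ with $T$ a torus and $E$ commutative pseudo-reductive.
\end{theorem}

Such an $E$ has no nontrivial smooth connected unipotent subgroup over any separable extension of $k$.

\begin{lemma}\label{tower}
Suppose that $R:=\mathscr R_{u,k}(G)$ is wound.
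\begin{itemize}
\item[(i)] There is a chain $1=R^0\subset\dots\subset R^l=R$ of normal subgroups of $G$ such that $R/R^j$ is wound and $R^{j+1}/R^j$ is $p$-torsion and central in $G/R^j$.
\item[(ii)] $R$ has a $p$-filtration with $R_{p-1}=R$ and $[G,R_i]\subset R_{i+p-1}$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a maximal $k$-torus and $C:=Z_G(T)$. Then $R\subset C$, and $C/R$ is a Cartan subgroup of $G/R$, so it is commutative pseudo-reductive \cite[Prop.\,1.2.4]{cgp}. Thus $C_{k_s}$ contains no $\Ga$. Since $\Ext^1(\Ga,\Gm)=0$, the unipotent group $U:=C/T$ is wound. It contains $R$.

Let $R^j$ be the largest smooth connected subgroup of $R\cap U^j$, with $U^j$ as above. A copy of $\Ga$ in $R/R^j$ would map trivially to $U/U^j$, contradicting maximality. The commutators $[C,R^{j+1}]$ and the $p$th powers in $R^{j+1}$ generate a smooth connected subgroup of $R\cap U^j$, hence of $R^j$. Finally, $G$ is generated by $C$ and its tori \cite[Prop.\,A.2.11]{cgp}, and the latter centralize $R$. This proves (i).

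For (ii), put $R_i:=R^{l-j}$, where $j\ge0$ is minimal with $i\le p^{j+1}$, and $R^n:=1$ for $n<0$. Then $[G,R_i]$ and $R_i^p$ lie in $R_{pi}$, which gives all the required inclusions.
\end{proof}

The next lemma is in the spirit of the rigidity results of \cite{rosrigid}.

\begin{lemma}\label{finitemor}
If $Y$ is unipotent and $R$ is wound, there are only finitely many morphisms of $k$-schemes $f:Y\to R$ with $f(1)=1$.
\end{lemma}

\begin{proof}
These morphisms form a group that is left exact in $R$, so we may assume that $R$ is commutative and $p$-torsion. Write $R=E/T$ as in Theorem \ref{totaro}. After a finite separable extension of $k$, we have $T=\Gm^r$. Then $f\mapsto f^*E$ is a homomorphism to $\Pic(Y)[p]^r$. This group is finite, because $\Pic(Y)$ is a quotient of the Picard group of a smooth $\F_p$-scheme of finite type, which is finitely generated \cite{kahn}.

If $f^*E$ is trivial, then $f$ lifts to a pointed morphism $Y\to E$. Since $Y_{\bar k}$ is an affine space, the lift lands in the unipotent factor of $E_{\bar k}$. Its image therefore generates a smooth connected unipotent $k$-subgroup of $E$, so $f=1$.
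\end{proof}

Lastly, we fix notation for differentials. Any $t\in k-k^p$ is a $p$-basis of every separable algebraic extension $K$ of $k$ or of $k_v$. The Cartier operator on $\Omega^1_K$ is given by $\Car(\sum_{i=0}^{p-1}t^ia_i^p\,dt)=a_{p-1}dt$. Its kernel is $dK$. For $x\in\A$ and $\omega\in\A\,dt$, let $\langle x,\omega\rangle$ be the sum over $v$ of the traces to $\F_p$ of the residues of $x\omega$. This pairing identifies $\Omega^1_k$ with the Pontryagin dual of $\A/k$, and $\langle x^p,\omega\rangle=\langle x,\Car\omega\rangle$.

\section{Inner twisting: bounds for the mass}\label{masssec}

This section is devoted to the following proposition.

\begin{proposition}\label{mass}
Let $R\subset G$ be a normal unipotent subgroup with a $p$-filtration $(R_i)$. Put $P:=G/R$ and $e_i:=e(R_i/R_{i+1})$. Assume either that $P=1$ or that the filtration is as in Lemma $\ref{tower}$(ii). Then
\[
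\tau(P)\prod_ie_i^{1-i}\le\sigma(G)\le\sigma(P)\prod_ie_i.
\]
If $P=1$, the lower bound may be multiplied by $e_1$.
\end{proposition}

Inner twisting does not change the central subquotients $R_i/R_{i+1}$. So the case $P=1$ gives the inequalities of Theorem \ref{massunip}.

We begin by expressing the mass as an integral. For any $G$, put
\[
\Cl(G):=G(\A_s)/G(k_s),\qquad\Sigma(G):=\Cl(G)^\Gamma.
\]
A point $gG(k_s)$ of $\Sigma(G)$ gives a cocycle $x_\gamma=g^{-1}\gamma(g)\in G(k_s)$. This identifies the set of $G(\A)$-orbits in $\Sigma(G)$ with $\Sha(G)$ \cite[Ch.\,I, \S5.4]{serre}. Left multiplication by $g$ identifies $\Sigma(G_x)$ with $\Sigma(G)$, and $G_x(\A)/G_x(k)$ with the orbit $O_x$ corresponding to $x$.

Let $\mathcal F(G)$ be the space of bounded real functions on $\Sigma(G)$ that are invariant under some open subgroup of $G(\A)$. A \emph{Tamagawa functional} is a positive $G(\A)$-invariant linear form $\lambda$ on $\mathcal F(G)$ such that $\lambda(1_{O_x})=\tau(G_x)$ for all $x$. In particular, $\lambda(1)=\sigma(G)$.

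Such a functional exists. Let $G_x(\A)_1$ denote the subgroup of adelic points of norm one. Given $F$ on $O_x$, integrate $F(gh)$ over $h\in G_x(\A)_1/G_x(k)$ against the invariant measure of total volume $\tau(G_x)$. The result is a bounded function of $g$ on the abelian group $G_x(\A)/G_x(\A)_1$. Apply an invariant mean, and sum over $x$.

Now let $1\to W\to G\xrightarrow{\pi}H\to1$ be a central extension with $W$ unipotent. The group $\Cl(W)$ acts freely on $\Cl(G)$ with quotient $\Cl(H)$. Hence the nonempty fibers of $\Sigma(G)\to\Sigma(H)$ are torsors under $\Sigma(W)$. This is a compact group, in which $W(\A)/W(k)$ is open with quotient $\Sha(W)$. Define $\Av:\mathcal F(G)\to\mathcal F(H)$ by taking the Haar average over each fiber, the average over an empty fiber being $0$.

\begin{lemma}\label{functional}
If $\lambda$ is a Tamagawa functional for $H$, then $e(W)\,\lambda\circ\Av$ is one for $G$.
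\end{lemma}

\begin{proof}
Positivity and invariance are clear. To compute the value on $1_{O_x}$ we may twist, and so assume $x=1$. The function $\Av(1_{O_1})$ is supported on the single $G(\A)$-orbit $O:=\pi(G(\A))H(k)/H(k)$. Evaluating at the base point, we find that its value there is
\[
\#\ker(\Sha(W)\to\Sha(G))/\#\Sha(W).
\]
The set $H(\A)/H(k)$ is a disjoint union of $I$ translates of $O$, so $\lambda(1_O)=\tau(H)/I$. Now use (\ref{oes}) and $e(W)=\tau(W)\#\Sha(W)$.
\end{proof}

In the setting of Proposition \ref{mass}, let $R_{m+1}=1$, and put $W_i:=R_i/R_{i+1}$ and $G_i:=G/R_{i+1}$. Thus $G_0=P$, $G_m=G$, and $G_i$ is a central extension of $G_{i-1}$ by the $p$-torsion group $W_i$. Define $F_i\in\mathcal F(G_i)$ by $F_m:=1$ and $F_{i-1}:=\Av(F_i)$. For a Tamagawa functional $\lambda$ of $P$, Lemma \ref{functional} gives
\begin{equation}\label{integral}
\sigma(G)=\lambda(F_0)\prod_ie_i.
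\end{equation}
Since $0\le F_0\le1$, this proves the upper bound.

For the lower bound we use the filtered group algebra of Jennings and Lazard. Put $\mathcal R_i:=R_i(\A_s)$, $\mathcal R:=\mathcal R_1$, $\Lambda:=\F_p[\mathcal R]$ and $\Lambda':=\F_p[R(k_s)]$. Let $\Lambda_0:=\Lambda$. For $d\ge1$, let $\Lambda_d$ be the span of the products $(r_1-1)\cdots(r_l-1)$ with $r_j\in\mathcal R_{i_j}$ and $\sum i_j\ge d$. These are ideals, and $\Lambda_d\Lambda_{d'}\subset\Lambda_{d+d'}$.

\begin{lemma}\label{jennings}
The map $r\mapsto r-1$ on $\mathcal R_i$ induces an injective homomorphism $\Cl(W_i)\to\Lambda/(\Lambda'+\Lambda_{i+1})$.
\end{lemma}

\begin{proof}
The map is additive modulo $\Lambda_{i+1}$, and it kills $\mathcal R_{i+1}$ and $R_i(k_s)$ in the stated quotient. For each $j$, extend an $\F_p$-basis of $W_j(k_s)$ to one of $W_j(\A_s)$. Lift the basis elements to $\mathcal R_j$, choosing the lifts in $R_j(k_s)$ for those in $W_j(k_s)$, and give the lifts weight $j$. Order all the lifts $b$ compatibly with weight.

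Jennings' theorem (\cite{jennings}, \cite{lazard}, \cite[Ch.\,3, \S3]{passman}) says that the ordered monomials $\prod(b-1)^{n_b}$ with $0\le n_b<p$ and total weight at least $d$ form a basis of $\Lambda_d$. It is usually stated for finite groups. It applies here because $\mathcal R$ is nilpotent of finite exponent, hence locally finite. Indeed, by adjoining finitely many $b$ of weight $1$, then of weight $2$, and so on, one enlarges any finite subgroup to a finite subgroup whose graded pieces are spanned by the $b$ it contains.

The monomials in the $b\in R(k_s)$ span $\Lambda'$. So the elements $b-1$, for the remaining $b$ of weight $i$, are linearly independent modulo $\Lambda'+\Lambda_{i+1}$.
\end{proof}

Let $Y:=\F_p^n$. Call a map $Y\to\Lambda$ \emph{admissible} if it is a finite sum of maps $y\mapsto f(y)a$ in which, for some $d$, we have $a\in\Lambda_d$ and $f$ is a polynomial over $\F_p$ of degree at most $d$. We record three properties.

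\begin{itemize}
\item[(A1)] Admissible maps form a $\Gamma$-stable ring. Those with values in $\mathcal R$ form a group, as $\mathcal R$ has finite exponent.
\item[(A2)] Modulo $\Lambda_{i+1}$, an admissible map is polynomial of degree at most $i$.
\item[(A3)] A polynomial map $u:Y\to\Cl(W_i)$ of degree at most $i$ with $u(0)=0$ lifts to an admissible $\tilde u:Y\to\mathcal R_i$ with $\tilde u(0)=1$.
\end{itemize}
For (A3) it suffices to treat $u=f\cdot\bar b$ with $b\in\mathcal R_i$. Regard $f(y)$ as an integer in $[0,p-1]$ and take $\tilde u(y)=b^{f(y)}=\sum_{l<p}\binom{f(y)}{l}(b-1)^l$.

\begin{proof}[Proof of the lower bound in Proposition $\ref{mass}$]
Let $\beta:=\lambda(F_01_{O_1})/\tau(P)$ be the mean of $F_0$ on $P(\A)/P(k)$. By (\ref{integral}) it suffices to show that $\beta\ge\prod e_i^{-i}$, with the factor $i=1$ omitted if $P=1$.

Fix $n$ and $\epsilon>0$. For $i=0,\dots,m$ we construct a map $g:Y\to G(\A_s)$ with $g(0)=1$, and a subset $Y_i\subset Y$ containing $0$, such that:
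\begin{itemize}
\item[(a)] for each $\gamma\in\Gamma$, the map $z_\gamma(y):=g(y)^{-1}\gamma(g(y))$ is admissible with values in $\mathcal R$;
\item[(b)] for $y\in Y_i$, the class of $g(y)$ in $\Cl(G_i)$ lies in $\Sigma(G_i)$;
\item[(c)] $\sum_{y\in Y_i-\{0\}}F_i(g(y))\le p^n(\beta+\epsilon)$;
\item[(d)] $Y_0=Y$, and $Y_i$ is cut out of $Y_{i-1}$ by $\log_pe_i$ polynomials of degree at most $i$.
\end{itemize}

\emph{The case $i=0$.} If $P=1$, take $g=1$. Otherwise take $g(y):=g_1(y_1)\cdots g_n(y_n)$, where $g_l(0)=1$ and the other $g_l(a)\in G(\A_s)$ are lifts of points of $P(\A)$, chosen successively. Once $g_1,\dots,g_{l-1}$ are chosen, the function
\[
h\longmapsto\sum_{y_1,\dots,y_{l-1}}F_0\big(g_1(y_1)\cdots g_{l-1}(y_{l-1})h\big)
\]
on $P(\A)/P(k)$ has mean $p^{l-1}\beta$. For $a\ne0$, let $g_l(a)$ lift a point where it is at most $p^{l-1}(\beta+\epsilon)$. Sorting the nonzero $y$ by their last nonzero coordinate gives (c), and (b) is clear.

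Appending the factor $g_l(y_l)$ replaces $z_\gamma$ by
\[
\big(g_l(y_l)^{-1}z_\gamma\,g_l(y_l)\big)\cdot\big(g_l(y_l)^{-1}\gamma(g_l(y_l))\big).
\]
Every function of $y_l$ has degree at most $p-1$. The second factor is therefore admissible, since $\mathcal R-1\subset\Lambda_{p-1}$. For $h\in G(\A_s)$, the operator $a\mapsto h^{-1}ah-a$ maps $\Lambda_d$ into $\Lambda_{d+p-1}$, because $[G,R_j]\subset R_{j+p-1}$. So the first factor is admissible if $z_\gamma$ is. This proves (a).

\emph{From $i-1$ to $i$.} For $y\in Y_{i-1}$, condition (b) lets us write $z_\gamma(y)=rw$ with $r\in R(k_s)$ and $w\in\mathcal R_i$. Let $c_\gamma(y)\in\Cl(W_i)$ be the class of $w$. Then $\gamma(g(y))=c_\gamma(y)\cdot g(y)$ in $\Cl(G_i)$. So $c(y)$ lies in the $\F_p$-vector space $Z^1$ of continuous cocycles $\Gamma\to\Cl(W_i)$. Moreover,
\[
z_\gamma(y)=r+(w-1)+(r-1)(w-1)\equiv w-1\pmod{\Lambda'+\Lambda_{i+1}}.
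\]
By Lemma \ref{jennings}, $Z^1$ is a subspace of the space of all maps $\Gamma\to\Lambda/(\Lambda'+\Lambda_{i+1})$. Apply a linear projection onto $Z^1$ to $(z_\gamma(y))_\gamma$. By (A2), this extends $c$ to a polynomial map $c:Y\to Z^1$ of degree at most $i$, with $c(0)=0$.

Let $Y_i$ be the set of $y\in Y_{i-1}$ for which $c(y)$ is a coboundary. Since $\HH^2(k,W_i)=0$, we have $\HH^1(\Gamma,\Cl(W_i))=\Che(W_i)$, which has order $e_i$. This gives (d). If $P=1$ and $i=1$, then $c=0$ and no equations are needed.

Choose a linear map $\kappa:Z^1\to\Cl(W_i)$ such that $c_\gamma=\kappa(c)-\gamma\kappa(c)$ for every coboundary $c$. For $s_1,\dots,s_n\in\Sigma(W_i)$, put
\[
u(y):=\kappa(c(y))+\sum_ly_ls_l.
\]
Then $u(y)\cdot g(y)\in\Sigma(G_i)$ for $y\in Y_i$. If the $s_l$ are independent and Haar distributed, and $y\ne0$, this point is Haar distributed in its fiber over $\Sigma(G_{i-1})$. So $F_i(u(y)\cdot g(y))$ has expectation $F_{i-1}(g(y))$. We may therefore choose the $s_l$ so that
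\[
\sum_{y\in Y_i-\{0\}}F_i(u(y)\cdot g(y))\le\sum_{y\in Y_i-\{0\}}F_{i-1}(g(y))\le p^n(\beta+\epsilon).
\]
Replace $g$ by $g\tilde u$, with $\tilde u$ as in (A3). Then (b) and (c) hold. The new $z_\gamma$ is $\tilde u^{-1}z_\gamma\gamma(\tilde u)$, so (a) holds by (A1).

\emph{Conclusion.} Warning's second theorem \cite{warning} says that if polynomials on $\F_p^n$ whose degrees sum to at most $d$ have a common zero, then they have at least $p^{n-d}$ common zeros. Since $F_m=1$, conditions (c) and (d) give
\[
p^n\prod_ie_i^{-i}\le\#Y_m\le1+p^n(\beta+\epsilon),
\]
with the factor $i=1$ omitted if $P=1$. Let $n\to\infty$ and $\epsilon\to0$.
\end{proof}

\section{Inner twisting: locally trivial classes}\label{localtriv}

In this section we prove Theorem \ref{bounded}. Until the final proof, assume that $R:=\mathscr R_{u,k}(G)$ is wound.

\begin{proposition}\label{comparable}
There is $c>0$ such that $c\,\tau(G')\le\tau(G'_x)\le c^{-1}\tau(G')$ for all inner forms $G'$ of $G$ and all $x\in\Sha(G')$.
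\end{proposition}

Put $P:=G/R$. Let $C\supset R$ be a Cartan $k$-subgroup of $G$, so that $D:=C/R$ is a commutative Cartan subgroup of $P$. Since $[k:k^p]=p$, the classification of pseudo-reductive groups provides a homomorphism $j:\tilde P\to P$. It is independent of $D$, and its formation commutes with isomorphisms and with separable extension of $k$. The group $\tilde P$ is a product of Weil restrictions of groups that are simply connected semisimple, basic exotic, or basic non-reduced. We need only the following properties; see \cite[Thm.\,10.2.1, Props.\,10.2.2, 10.2.4]{cgp} and \cite[\S2.3, Thm.\,5.1.1]{conrad}. Below, $K$ denotes $k_s$ or a separable closure of some $k_v$.

\begin{itemize}
\item[(P1)] The group $\tilde D:=j^{-1}(D)$ is smooth. There is an action of $D$ on $\tilde P$, trivial on $\tilde D$, such that $P=(\tilde P\rtimes D)/\tilde D$ with $\tilde D$ embedded antidiagonally as a central subgroup.
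\item[(P2)] $\HH^1(k,\tilde P)=1$.
\item[(P3)] $\tilde P(K)$ is a finite product of groups $\mathbf G(L)$, with $\mathbf G$ a simply connected Chevalley group and $L/K$ a finite extension.
\end{itemize}

By (P1), conjugation in $\tilde P\rtimes D$ gives an action of $P$ on $\tilde P$, and the commutator gives a $k$-morphism $\{\,,\}:P\times P\to\tilde P$. Applying (P2) to the twists of $P$ shows that $\HH^1(k,\tilde P_x)=1$ for all $x\in\HH^1(k,P)$.

\begin{lemma}\label{lift}
The map $j:\tilde P(K)\to P(K)$ lifts uniquely to a homomorphism of abstract groups $\rho:\tilde P(K)\to G(K)$.
\end{lemma}

\begin{proof}
By Lemma \ref{tower}, $G(K)$ is obtained from $P(K)$ by successive central extensions with $p$-torsion kernels. The factors $\mathbf G(L)$ of $\tilde P(K)$ are perfect. It therefore suffices to show that every homomorphism from the Schur multiplier of $\mathbf G(L)$ to a $p$-torsion abelian group is trivial. We may take $\mathbf G$ almost simple.

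By Steinberg and Matsumoto (\cite[\S\S6--7]{steinberg}, \cite[\S5]{matsumoto}), the multiplier is generated by symbols $c(s,t)$ with $s,t\in L^\times$. They satisfy
\begin{gather*}
c(s,1)=c(s,-s)=c(s,1-s)=1,\qquad c(s,t)=c(t^{-1},s),\\
c(s,tr^2)=c(s,t)\,c(s,r^2),
\end{gather*}
and $(s,r)\mapsto c(s,r^2)$ factors through Milnor's $K_2(L)$. Now $K_2(L)/p$ embeds in $\Omega^2_L$ \cite[Thm.\,2.1]{blochkato}, which vanishes because $[L:L^p]=p$. So the image of $c(s,t)$ depends only on the square classes of $s$ and $t$.

If $p$ is odd, every element of the separably closed field $L$ is a square, and we are done. If $p=2$ and $s$ is not a square, then $L=L^2+sL^2$. After multiplying $s$ and $t$ by squares, we then have $t\in\{1,-s,1-s\}$.
\end{proof}

By uniqueness, $\rho$ commutes with the Galois action, with conjugation by $G(K)$, with extension of $K$, and with the maps $G\to G/R^j$.

Let $Z_1\subset Z_2\subset\cdots$ be the upper central series of the nilpotent group $C(k_s)$. Put $M:=\rho(\tilde P(k_s))$ and $N_G:=MZ_1$. By (P1), we have $G(k_s)=M\cdot C(k_s)$ and $M\cap C(k_s)=\rho(\tilde D(k_s))\subset Z_1$. Hence $N_G$ is normal and
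\begin{equation}\label{quotient}
G(k_s)/N_G=C(k_s)/Z_1.
\end{equation}
Cartan subgroups are conjugate under $G(k_s)$, so $N_G$ depends only on $G_{k_s}$.

\begin{lemma}\label{index}
The index $[G'(k):G'(k)\cap N_{G'}]$ is bounded as $G'$ runs over the inner forms of $G$.
\end{lemma}

\begin{proof}
The group (\ref{quotient}) is filtered with quotients $Z_{i+1}/Z_i$, $i\ge1$. We claim that $(G/Z_G)(k_s)$ acts trivially on these quotients. As $C$ is smooth, $(G/Z_G)(k_s)$ is generated by the image of $M$, which acts trivially on (\ref{quotient}), and by $(C/Z_G)(k_s)$. Each $Z_i$ is Zariski closed in $C(k_s)$, and by density the Zariski closures satisfy $[C,\overline Z_{i+1}]\subset\overline Z_i$. This proves the claim. Inner twisting therefore does not change the Galois modules $Z_{i+1}/Z_i$, so the index is at most $\prod_{i\ge1}\#(Z_{i+1}/Z_i)^\Gamma$.

Let $T$ be the maximal torus of $C$. An element $z\in Z_{i+1}$, with $i\ge1$, defines a pointed $k_s$-morphism
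\[
f_z:(C/T)^i\to R,\qquad(h_1,\dots,h_i)\mapsto[h_1,[h_2,\dots[h_i,z]\dots]].
\]
The map $z\mapsto f_z$ is a $\Gamma$-equivariant homomorphism with kernel $Z_i$. So $(Z_{i+1}/Z_i)^\Gamma$ is finite by Lemma \ref{finitemor}.
\end{proof}

\begin{lemma}\label{transfer}
Let $W\subset R$ be central in $G$, with $R/W$ wound, and put $H:=G/W$. For $x\in\Sha(G)$, let $\delta_x:H_x(\A)\to\HH^1(\A,W)$ be the connecting map of the twisted sequence. Then
\[
\delta_x(H_x(\A))=\delta(H(\A)),\qquad\delta_x(H_x(k))\supset\delta(H(k)\cap N_H).
\]
\end{lemma}

\begin{proof}
The equality holds because $x$ is trivial over $\A$.

Let $g\in H(k)\cap N_H$, and put $C_H:=C/W$. The group $\tilde P(K)\rtimes C_H(K)$ maps onto both $H(K)$ and $(\tilde P\rtimes D)(K)$. The element $g$ has a lift whose second component is central in $C_H(k_s)$, and hence, by density, in $C_H(K)$. Commutators with this lift lie in $\tilde P(K)$. Consequently
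\[
hgh^{-1}=\rho(\{h,g\})\,g\qquad\text{for all }h\in H(K),
\]
where the braces are applied to the images in $P$.

Let $P$ act on the variety $X:=\tilde P$ by $h\star m:={}^hm\cdot\{h,g\}$. This action is defined over $k$, and it is compatible with the structure of $X$ as a left $\tilde P$-torsor. By the last display, the map $X(K)\to H(K)$, $m\mapsto\rho(m)g$, carries $\star$ to conjugation.

The twist $X_x$ is a $\tilde P_x$-torsor, so it has a $k$-point $m$. Then $g':=\rho(m)g$ lies in $H_x(k)$. A trivialization of $x$ over $k_v$ identifies $G_x,H_x,X_x$ with $G,H,X$, and it is the identity on $W$. It sends $g'$ to $\rho(m_v)g$ for some $m_v\in\tilde P(k_v)$. By Lemma \ref{lift} for $G$, the point $\rho(m_v)\in H(k_v)$ lifts to $G(k_v)$. Hence $\delta_x(g')$ and $\delta(g)$ agree at every $v$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{comparable}$]
The group $G'$ is itself the twist of $G'_x$ by a locally trivial class, so it suffices to prove the first inequality. We induct on $\dim R$. The case $R=1$ is Theorem \ref{formula}. Otherwise let $W$ be the first nontrivial term of the chain in Lemma \ref{tower}(i), and put $H:=G/W$. Let $b$ be the bound of Lemma \ref{index} for $H$.

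The group $G'$ is a central extension by $W$ of an inner form $H'$ of $H$. Let $I$ and $I_x$ be the indices in (\ref{oes}) for $G'$ and $G'_x$. Lemma \ref{transfer}, applied to $G'$, and (\ref{central}) give $I_x\le bI$. The kernels in (\ref{oes}) have size between $1$ and $\#\Sha(W)$. Therefore
\[
\frac{\tau(G'_x)}{\tau(G')}\ge\frac1{b\cdot\#\Sha(W)}\cdot\frac{\tau(H'_x)}{\tau(H')},
\]
and the induction hypothesis for $H$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{bounded}$]
Let $G$ be arbitrary, and let $S$ be the maximal split subgroup of $\mathscr R_{u,k}(G)$. Then $\tau(G)=\tau(G/S)$ by \cite[Lemma 6.3]{rospath}. Galois twists of commutative split unipotent groups are split, so they have trivial $\HH^1$ and $\HH^2$. Using the derived series of $S$, it follows that $G\to G/S$ is bijective on $\HH^1$ over $k$ and over each $k_v$. The same holds for every inner form of $G$. We may thus assume that $\mathscr R_{u,k}(G)$ is wound.

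Twist the filtration of Lemma \ref{tower}(ii) and apply Proposition \ref{mass} to $G'$. Together with Theorem \ref{formula} for $P$, this gives
\[
\tau(P)\prod_ie_i^{1-i}\le\sigma(G')\le e(P)\prod_ie_i.
\]
By Proposition \ref{comparable}, $\tau(G')\cdot\#\Sha(G')$ lies between $c\,\sigma(G')$ and $c^{-1}\sigma(G')$.
\end{proof}

\section{Pathologies with wound groups: small Tamagawa numbers}\label{allwoundsec}

Here we prove Theorem \ref{allwound}. As in \cite[\S5]{rospath}, the plan is to choose a twist whose connecting map is nonzero at many places. Two lemmas replace the explicit computations made there.

\begin{lemma}\label{manyplaces}
Let $\mu:V_1\times V_2\to W$ be a nonzero bi-additive morphism of commutative wound groups, with $W$ killed by $p$. Write $W=E/T$ as in Theorem $\ref{totaro}$, with connecting maps $\partial:\HH^1(k_v,W)\to\HH^2(k_v,T)$. There is a finite separable extension $k'/k$ splitting $T$ with the following property. For every finite set $S$ of places that split completely in $k'$, there is $\xi\in\HH^1(k,V_1)$ such that the homomorphism $c\mapsto\partial\mu(\xi,c)$ on $V_2(k_v)$ is nonzero for each $v\in S$.
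\end{lemma}

\begin{proof}
Choose $k'$ splitting $T$ and $c\in V_2(k')$ with $\phi:=\mu(\cdot,c)\ne0$. Let $v\in S$, and embed $k'$ in $k_v$. Since $E_{k_v}$ is pseudo-reductive, $\phi$ does not lift to it. So $\phi^*E$ is a nonsplit extension of $(V_1)_{k_v}$ by a split torus. Local duality gives $\xi_v\in\HH^1(k_v,V_1)$ with $\partial\phi(\xi_v)\ne0$.

It remains to see that $\HH^1(k,V_1)\to\prod_{v\in S}\HH^1(k_v,V_1)$ is onto. If $V_1=\ker(F:\Ga^n\to\Ga)$, this follows from weak approximation, since $\HH^1(k_v,V_1)=k_v/F(k_v^n)$ and $F(k_v^n)$ is open. The general case follows by d\'evissage and the vanishing of $\HH^2$.
\end{proof}

\begin{lemma}\label{trace}
Let $V$ be commutative and wound, and let $\psi$ be a continuous character of $V(\A)/V(k)$. There is a finite separable $k'/k$ such that $\psi$ kills $V(k_v)$ for all $v$ that split completely in $k'$.
\end{lemma}

\begin{proof}
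Extend $\psi$ to $\Sigma(V)$. For split $v$, the elements of $V(k_v)$ are traces from $k'$. So it suffices to show that every character $\psi$ of $\Sigma(V)$ kills the image of the trace $\Sigma(V_{k'})\to\Sigma(V)$ for some $k'$. The functor $\Sigma$ is left exact with values in compact groups, and characters of closed subgroups extend. Hence this property passes to extensions of groups, and we may assume that $V=\ker(F:\Ga^n\to\Ga)$, where the principal part of $F$ has no nontrivial zero.

Now $\Sigma(V)$ is a closed subgroup of $(\A/k)^n$ killed by $F$. Thus $\psi(x)=\sum\langle x_i,\omega_i\rangle$ for some $\omega_i\in\Omega^1_k$, and $\psi$ composed with the trace is given by the same formula over $k'$. It suffices to find $k'$ and $\eta\in\Omega^1_{k'}$ such that $\sum\langle x_i,\omega_i\rangle=\langle F(x),\eta\rangle$ for all $x\in\A_{k'}^n$.

A substitution $x_i=\sum_{l<p^a}t^lx_{il}^{p^a}$ is bijective on rational and adelic points over every $k'$, and it commutes with traces. So we may assume that $F=\sum_i\sum_{j\le d}c_{ij}x_i^{p^j}$, with the $c_{id}$ linearly independent over $k^{p^d}$. Choose $\eta_l\in\Omega^1_k$ such that $\Car^d(c_{id}\eta_l)$ is $dt$ for $i=l$ and $0$ otherwise. For $\eta=\sum_lu_l^{p^d}\eta_l$, the required equations $\sum_j\Car^j(c_{ij}\eta)=\omega_i$ read
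\[
u_i\,dt+\sum_{j<d}\sum_lu_l^{p^{d-j}}\Car^j(c_{ij}\eta_l)=\omega_i.
\]
The left sides define an \'etale endomorphism of $\Ga^n$, so there is a solution $u\in k_s^n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{allwound}$]
By Theorem \ref{bounded}, it suffices to make $\tau(U')$ small. Consider the quotients $U/U^j$ of \S\ref{prelim}. The maps between them are surjective on $\HH^1$, because the kernels have trivial $\HH^2$. By (\ref{central}), we may therefore replace $U$ by the last non-commutative quotient. We obtain a central extension
\[
1\longrightarrow W\longrightarrow U\longrightarrow V\longrightarrow1
\]
with $V,W$ commutative and wound, $W$ killed by $p$, and nonzero commutator pairing $\mu:V\times V\to W$.

Let $\xi\in\HH^1(k,V)$, and let $\tilde c$ lift $c\in V(k_v)$ over the separable closure. The connecting map of $U_\xi$ sends $c$ to the class of $\tilde c^{-1}\xi_\gamma\gamma(\tilde c)\xi_\gamma^{-1}$. That is,
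\[
\delta_\xi(c)=\delta(c)+\mu(\xi,c).
\]
Take $T$, $\partial$ and $k'$ from Lemma \ref{manyplaces}. Over $k'$, each coordinate of $\partial\circ\delta$ gives a continuous character of $V(\A_{k'})/V(k')$, by summing local invariants. By Lemma \ref{trace}, we may enlarge $k'$ so that $\partial\circ\delta$ kills $V(k_v)$ for all completely split $v$.

Let $S$ be a finite set of such places, and let $\xi$ be as in Lemma \ref{manyplaces}. The homomorphism
\[
V(\A)\longrightarrow\prod_{v\in S}\HH^2(k_v,T),\qquad c\longmapsto(\partial\delta_\xi(c_v))_v=(\partial\mu(\xi,c_v))_v
\]
kills the image of $U_\xi(\A)$, and its image has at least $p^{\#S}$ elements. On $V(k)$ it factors through the map $c\mapsto\mu(\cdot,c)\in\Hom_k(V,W)$, and this group is finite by Lemma \ref{finitemor}. So (\ref{oes}) gives
\[
\tau(U_\xi)\le e(W)\,\tau(V)\cdot\#\Hom_k(V,W)\cdot p^{-\#S}.
\]
Infinitely many places split completely in $k'$, so we are done.
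\end{proof}

\section{The unipotent groups $A_m$ and $B_m$}\label{dualsec}

In this section we construct the commutative groups from which our examples are built.

Put $\nu_m:={\rm R}_{k^{1/p^m}/k}(\Gm)/\Gm$. This group is wound, since a morphism from the affine line lifts to the Weil restriction and is therefore constant. The Weil restriction has trivial Picard group, and its character group is generated by $x\mapsto x^{p^m}$. Hence $\Ext^1(\nu_m,\Gm)=\Z/p^m\Z$, generated by the defining extension. Also $\HH^1(K,\nu_m)=\Br(K)[p^m]$ for $K=k$ or $k_v$, so $\Sha(\nu_m)=0$ and $\tau(\nu_m)=p^m$.

Let $\nu:=\nu_1$, and let $\chi_0\in\Ext^1(\nu,\Gm)$ be its defining extension. For unipotent $B$, the map $\phi\mapsto\phi^*\chi_0$ from $\Hom(B,\nu)$ to $\Ext^1(B,\Gm)$ is injective, because ${\rm R}_{k^{1/p}/k}(\Gm)$ is pseudo-reductive. The same holds over separable extensions. By \cite[Ch.\,VI, \S5.3]{oesterle},
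\[
\nu\simeq\Big\{\sum_{i=0}^{p-1}t^ia_i^p=a_{p-1}\Big\}\subset\Ga^p.
\]
Thus $\nu(k_s)$ is the group of differentials $\sum t^ia_i^p\,dt$ fixed by $\Car$.

A \emph{dual pair} consists of commutative $p$-torsion wound groups $A,B$ and a bi-additive morphism $h:A\times B\to\nu$ such that the induced maps
\[
A(k_s)\to\Ext^1(B_{k_s},\Gm),\qquad B(k_s)\to\Ext^1(A_{k_s},\Gm)
\]
are bijective. These extensions have no nontrivial automorphisms, so Galois descent gives $e(A)=\#B(k)$ and $e(B)=\#A(k)$. The notion is modeled on Kato's duality for wound groups; see \cite{kato}, \cite{overkampsuzuki}. We need only some explicit cases, which we verify directly.

Fix $t\in k-k^p$ and $m\ge2$, and put $Q:=p^m$. Let
\[
A_m:=\{x=y^p+tx^Q\}\subset\Ga^2.
\]
Its $k_s$-points are identified with the $x\in k_s$ such that $dx=x^Qdt$. Next take variables $\theta_{ji}$, for $j\in\Z/m\Z$ and $0\le i<p$, and put $\Theta_j:=\sum_it^i\theta_{ji}^p$. Let
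\[
B_m:=\{\theta_{0,p-1}=0,\quad\theta_{0,p-2}=\Theta_1,\quad\theta_{j,p-1}=\Theta_{j+1}\ (0<j<m)\}\subset\Ga^{pm}.
\]
In terms of the differentials $\theta_j:=\Theta_jdt$, the equations read
\[
\Car\theta_0=0,\qquad\Car(t\theta_0)=\theta_1,\qquad\Car\theta_j=\theta_{j+1}\quad(0<j<m).
\]

Over $\bar k$, the function $y+t^{1/p}x^{Q/p}$ identifies $A_m$ with $\Ga$. Also $\Theta_j=u_j^p$ for a linear form $u_j$ over $\bar k$. Use $u_j$ as a coordinate in place of $\theta_{j0}$ for $j\ne0$. The equations of $B_m$ then express their left sides as polynomials in the other coordinates. So both groups are smooth and connected. Since $1,t,\dots,t^{p-1}$ are independent over $k^p$, comparing degrees shows that neither group has a nonconstant point in a polynomial ring over $k$. So both are wound.

For $x\in A_m(k_s)$ and $\theta\in B_m(k_s)$, we have $\Car(x\theta_0)=x^{Q/p}\theta_1$, and hence $\Car^m(x\theta_0)=x\theta_0$. Therefore
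\[
h_m(x,\theta):=\sum_{j=0}^{m-1}\Car^j(x\theta_0)=x\theta_0+\sum_{0<j<m}x^{Q/p^j}\theta_j
\]
is fixed by $\Car$. After substituting $x=y^p+tx^Q$, the function $h_m/dt$ is a polynomial over $\F_p$ in $t$ and the $p$th powers of the coordinates. So $h_m$ defines a bi-additive morphism $A_m\times B_m\to\nu$.

\begin{lemma}\label{dualpair}
$(A_m,B_m,h_m)$ is a dual pair.
\end{lemma}

\begin{proof}
If $\theta\ne0$, then $h_m(x,\theta)$ is a nonzero polynomial in $x$, so it is nonzero on $A_m$. If $x\ne0$, restrict $h_m(x,\cdot)/dt$ to the line in $(B_m)_{\bar k}$ on which $u_1=s$ and the other free coordinates vanish. The result is $xt^{p-2}s^{p^2}+x^{Q/p}s^p\ne0$. So both maps in the definition are injective. It remains to show that $e(A_m)=\#B_m(k)$ and $e(B_m)=\#A_m(k)$; the same argument applies over every finite separable extension.

We use (\ref{che}). The group $\Che(A_m)$ is the quotient of $\A/k$ by the adelic values of $x-y^p-tx^Q$. Its characters are the $\omega\in\Omega^1_k$ with $\Car\omega=0$ and $\omega=\Car^m(t\omega)$. Setting $\theta_0=\omega$ identifies these with $B_m(k)$.

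Similarly, the characters of $\Che(B_m)$ are the $(x_1,\dots,x_m)\in k^m$ such that
\[
\langle x_1,\theta_1-\Car(t\theta_0)\rangle+\sum_{0<j<m}\langle x_{j+1},\theta_{j+1}-\Car\theta_j\rangle=0
\]
for all adelic differentials $\theta_j$ with $\Car\theta_0=0$. This means that $x_j=x_{j+1}^p$ for $0<j<m$ and $x_m-tx_1^p\in k^p$. Such tuples correspond to the $x_m\in A_m(k)$.
\end{proof}

\begin{lemma}\label{nopoints}
One can choose $t$ so that $A_m(k)=B_m(k)=0$ for $m=2$ and $m=4$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $k$, fix a place $v_0$, and put $N:=2(g+1)p^4$. Let $w$ be a place of large degree. By Riemann-Roch there is $t$ with $\ord_{v_0}t>N$ whose only pole is a simple pole at $w$. Put $n_v:=\ord_v(dt)$. Then $n_w=-2$, $n_{v_0}\ge N$, and $n_v\ge0$ for $v\ne w$.

Suppose $0\ne x\in A_m(k)$. From $dx=x^Qdt$ we get $(Q-1)\ord_vx\ge-n_v-1$. Since $Q-1\ge3$, this gives $\ord_wx\ge1$, and $\ord_vx\ge-\lfloor(n_v+1)/3\rfloor$ for $v\ne w$. Thus $\ord_vx\ge-n_v/2$ for all $v$, with an excess of at least $(N-2)/6$ at $v_0$. Taking degrees yields $0\ge1-g+(N-2)/6$, which is false.

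Suppose $0\ne\theta\in B_m(k)$, so that $\theta_0\ne0$. At a place $v$, write $\theta_0=dz$ with $j:=\ord_vz$ prime to $p$. Then $\ord_v\theta_0=j-1$ and $\theta_0=\Car^m(t\,dz)=-\Car^m(z\,dt)$. Every differential $\omega$ satisfies $Q(\ord_v\Car^m\omega+1)\ge\ord_v\omega+1$. Hence $(Q-1)j\ge n_v+1$. As $j\ne0$, we get $j\ge1$ at every place and $j>2g$ at $v_0$. This contradicts $\deg{\rm div}(\theta_0)=2g-2$.
\end{proof}

Fix such a $t$. We need two more bi-additive morphisms, the first a variant of Gabber's cocycle \cite[\S2]{rospath}:
\begin{align*}
\mu&:A_4\times A_4\to A_2,&\mu(x,x')&:=xx'^{p^2}+x^{p^2}x',\\
\mu'&:A_4\times B_2\to B_4,&\mu'(x,\theta)&:=(x^{p^2}\theta_0,\ x^p\theta_1,\ x\theta_0,\ x^{p^3}\theta_1).
\end{align*}
The $y$-coordinate of $\mu$ is $yx'^p+x^py'$. The map $\mu'$ satisfies the equations of $B_4$ by direct substitution, and it is a morphism for the same reason as $h_m$. Expanding gives $h_4(x',\mu'(x,\theta))=h_2(\mu(x,x'),\theta)$. So $A_4$ acts on the dual pair
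\[
\mathcal A:=A_4\times A_2,\qquad\mathcal B:=B_4\times B_2,\qquad h:=h_4+h_2,
\]
preserving $h$, by the formulas
\[
x\cdot(x',a):=(x',a+\mu(x,x')),\qquad x\cdot(\theta',\theta):=(\theta'-\mu'(x,\theta),\theta).
\]

\begin{proposition}\label{twistedpairs}
For each $\xi\in\HH^1(k,A_4)$, the twist $(\mathcal A_\xi,\mathcal B_\xi)$ is a dual pair with $\mathcal A_\xi(k)=\mathcal B_\xi(k)=0$. The integer $r(\xi):=\dim_{\F_p}\Sha(\mathcal A_\xi)$ depends only on $\xi$ modulo $\Sha(A_4)$, and it is unbounded.
\end{proposition}

\begin{proof}
Being a dual pair is a condition over $k_s$. The group $\mathcal A_\xi$ is an extension of $A_4$ by $A_2$, and $\mathcal B_\xi$ is an extension of $B_2$ by $B_4$. This gives the first assertion, and hence $e(\mathcal A_\xi)=1$. The connecting map for $\mathcal A_\xi$ is $\mu(\xi,\cdot)$. Since $A_4(k)=0$, Theorem \ref{formula} and (\ref{oes}) give
\[
p^{r(\xi)}=\frac1{\tau(\mathcal A_\xi)}=\frac{\#\mu(\xi,A_4(\A))}{\tau(A_2)\,\tau(A_4)}.
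\]
The numerator depends only on the localizations of $\xi$, and it is unbounded by Lemma \ref{manyplaces}.
\end{proof}

\section{Pathologies with wound groups: prescribed invariants}\label{heissec}

In this section we realize zero sets of quadratic polynomials over $\F_p$ as Tate-Shafarevich sets, and we deduce the remaining theorems.

Let $V$ be a commutative wound group with $V(k)=0$ and $e(V)=1$. Call a central extension $1\to\nu^s\to U\to V\to1$ \emph{good} if $U(k_v)\to V(k_v)$ is surjective for all $v$. Such a $U$ is wound of class at most $2$.

Given $y\in\Sha(V)$, lift it to $u\in\HH^1(k,U)$. Each $u_v$ comes from a unique $w_v\in\HH^1(k_v,\nu^s)=\Br(k_v)[p]^s=\F_p^s$. Put
\[
q_U(y):=\sum_vw_v\in\F_p^s.
\]
Since $V(k)=0$, the lifts $u$ form a torsor under $\Br(k)[p]^s$. Class field theory gives an exact sequence
\[
0\longrightarrow\Br(k)[p]\longrightarrow\bigoplus_v\Br(k_v)[p]\longrightarrow\F_p\longrightarrow0.
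\]
So $q_U(y)$ is independent of $u$. It vanishes exactly when $y$ has a locally trivial lift, and that lift is then unique. The map $q_U$ is compatible with pullbacks, fiber products over $V$, and Baer sums.

\begin{lemma}\label{good}
For a good extension, $\Sha(U)\simeq q_U^{-1}(0)$ and $\tau(U)=p^s/\#\Sha(V)$. The restriction map $\Ext^1(U,\Gm)\to\Ext^1(\nu^s,\Gm)=\F_p^s$ is injective. If the $s$ components of $q_U$ are linearly independent functions, then $\Ext^1(U,\Gm)=0$.
\end{lemma}

\begin{proof}
We have just proved the first assertion. The second follows from (\ref{oes}) and Theorem \ref{formula}.

Suppose an extension $\chi$ of $U$ by $\Gm$ splits over $\nu^s$. The splitting is unique even over $k_s$, so its image is normal. Hence $\chi$ comes from $\Ext^1(V,\Gm)=0$. Finally, let $\chi$ restrict to $\ell\in\F_p^s$. With $y$ and $u$ as above, the local invariants of the Brauer class $\chi(u)$ sum to $\ell\cdot q_U(y)$. So $\ell\cdot q_U=0$, and linear independence forces $\ell=0$.
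\end{proof}

Let $(A,B,h)$ be a dual pair with $A(k)=B(k)=0$. Its \emph{Heisenberg group} is $\mathcal H:=\nu\times A\times B$, with
\[
(w,a,b)\cdot(w',a',b'):=(w+w'+h(a,b'),\ a+a',\ b+b').
\]
It is a good extension of $A\times B$. The function $q_{\mathcal H}$ is a pairing of Cassels-Tate type. For the use of Heisenberg groups to produce quadratic maps on cohomology in the setting of abelian varieties, see \cite{poonenrains}.

\begin{lemma}\label{perfect}
The map $q_{\mathcal H}:\Sha(A)\times\Sha(B)\to\F_p$ is a perfect bilinear pairing. Every linear form on $\Sha(A)$ or $\Sha(B)$ equals $q_E$ for a good extension $E$ by $\nu$ that splits over $k_s$.
\end{lemma}

\begin{proof}
We have $\mathcal H=(\nu\times B)\rtimes A$, where $a$ acts by $(w,b)\mapsto(w+h(a,b),b)$. Twisting $\nu\times B$ by $\alpha\in\Sha(A)$ gives a commutative extension $E_\alpha$ of $B$ by $\nu$. It splits over $k_s$ and over each $k_v$.

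If a cocycle $\epsilon_\gamma$ in $E_\alpha$ lifts $\beta\in\Sha(B)$, then the cocycle $\epsilon_\gamma\alpha_\gamma$ in $\mathcal H$ lifts $(\alpha,\beta)$. The two have the same local classes $w_v$, because $\alpha$ is locally trivial. Hence $q_{\mathcal H}(\alpha,\cdot)=q_{E_\alpha}$, and this is linear because $E_\alpha$ is commutative.

Suppose that $q_{E_\alpha}=0$. Lemma \ref{good} and Theorem \ref{formula} give $e(E_\alpha)=p$. By the injectivity in Lemma \ref{good}, some $\chi\in\Ext^1(E_\alpha,\Gm)$ therefore restricts to $\chi_0$. By duality, $\chi_{k_s}$ is the pullback of $\chi_0$ along $(w,b)\mapsto w+h(x,b)$ for a unique $x\in A(k_s)$. The twisted action of $\gamma$ replaces $x$ by $\gamma x-\alpha_\gamma$. Since $\chi$ is defined over $k$, we get $\alpha_\gamma=\gamma x-x$, so $\alpha=0$.

The same argument applies to the decomposition $\mathcal H=(\nu\times A)\rtimes B$, and the lemma follows.
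\end{proof}

\begin{proof}[Proof of Theorem $\ref{infinite}$]
Let $\mathcal H$ be the Heisenberg group of $(\mathcal A,\mathcal B)$, and put $U:=\mathcal H\rtimes A_4$. For $\xi\in\HH^1(k,A_4)$, the inner form $U_\xi$ is $\mathcal H_\xi\rtimes A_4$, where $\mathcal H_\xi$ is the Heisenberg group of $(\mathcal A_\xi,\mathcal B_\xi)$. Put $r:=r(\xi)$. Lemmas \ref{good} and \ref{perfect} give
\[
\tau(\mathcal H_\xi)=p^{1-2r},\qquad\#\Sha(\mathcal H_\xi)=p^{2r-1}+(p-1)p^{r-1},
\]
the latter being the number of zeros of $\sum_{i=1}^ra_ib_i$ on $\F_p^{2r}$.

The projection $U_\xi\to A_4$ has a section, and $A_4(k)=0$. So (\ref{oes}) gives $\tau(U_\xi)=\tau(\mathcal H_\xi)\tau(A_4)$. For the same two reasons, the fiber of $\Sha(U_\xi)\to\Sha(A_4)$ over $y$ is $\Sha(\mathcal H_{\xi+y})$, as one sees by twisting by $y$. Since $r(\xi+y)=r$ and $\tau(A_4)\#\Sha(A_4)=1$, we obtain
\[
\tau(U_\xi)\cdot\#\Sha(U_\xi)=1+(p-1)p^{-r}.
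\]
By Proposition \ref{twistedpairs}, infinitely many $r$ occur.
\end{proof}

\begin{proposition}\label{realize}
Let $f_1,\dots,f_s\in\F_p[X_1,\dots,X_n]$ have degree at most $2$ and no constant term. Assume that they are linearly independent as functions on $\F_p^n$. There is a wound $k$-group $U$ of class at most $2$ with
\[
\Sha(U)\simeq\{X\in\F_p^n\mid f_1(X)=\dots=f_s(X)=0\},
\]
$\tau(U)=p^{s-n}$ and $\Ext^1(U,\Gm)=0$.
\end{proposition}

\begin{proof}
Proposition \ref{twistedpairs} gives a dual pair with $A(k)=B(k)=0$ and $r:=\dim\Sha(A)\ge1$. Choose $\alpha,\beta$ with $q_{\mathcal H}(\alpha,\beta)=1$. Put $V:=(A\times B)^n$, and embed $\F_p^n$ in $\Sha(V)\simeq\F_p^{2rn}$ by $X\mapsto(X_i\alpha,X_i\beta)_i$.

By Lemma \ref{perfect}, pullback and Baer sum, every linear form on $\Sha(V)$ comes from a good extension of $V$ by $\nu$. Pulling back $\mathcal H$ along the projection to the $i$th copy of $A$ and the $j$th copy of $B$ gives a function that restricts to $X_iX_j$. So there are good extensions of $V$ by $\nu$ whose functions restrict to $f_1,\dots,f_s$. There are also $2rn-n$ good extensions whose functions are linear forms cutting out $\F_p^n$.

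Let $U$ be the fiber product over $V$ of all these extensions. The $s+2rn-n$ components of $q_U$ are linearly independent, as one sees by first restricting a relation to $\F_p^n$. Now apply Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{independent}$]
Apply Proposition \ref{realize} three times.
\begin{itemize}
\item Take $n=N-1$ and the polynomials $X_iX_j$ for $i<j$, together with all $X_i^2-X_i$ if $p$ is odd. The zero set consists of $0$ and the standard basis vectors, so $\#\Sha=N$.
\item Take $n=2$ and the polynomials $X_1,X_2,X_1X_2$. This gives a group $U^+$ with trivial $\Sha$ and $\tau(U^+)=p$.
\item Take $n=2$ and one anisotropic quadratic form. This gives a group $U^-$ with trivial $\Sha$ and $\tau(U^-)=p^{-1}$.
\end{itemize}
All three groups have trivial $\Ext^1(\cdot,\Gm)$, and all three invariants are multiplicative in products. Multiply the first group by suitable groups $\nu_m$ to obtain $\Ext^1(U,\Gm)\simeq E$. Then multiply by a power of $U^+$ or $U^-$ to obtain $\tau(U)=p^a$.
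\end{proof}

\begin{proof}[Proof of the sharpness in Theorem $\ref{massunip}$]
By Theorem \ref{formula}, the upper bound is attained by $U=\nu^{s+1}$ with $U_2=\nu^s$.

For the lower bound, let $U_2\subset U^-$ be the copy of $\nu$ that belongs to the quadratic form, and let $U_3=1$. Over $k_s$, the group law of $U^-$ is given by a bi-additive cocycle with values in $U_2$. So $U^-/U_2$ is commutative and killed by $p$, and $U^-$ has exponent $p$ if $p$ is odd. We thus have a $p$-filtration. Here $e_2=p$, and $e_1=1$ by Lemma \ref{good} applied to $U^-/U_2$. Since $\Sha(U^-)$ is trivial,
\[
\sigma(U^-)=\tau(U^-)=p^{-1}=e_1e_2^{-1}.
\]
The product of $s$ copies of $U^-$ attains the lower bound with $e_2=p^s$.
\end{proof}

\begin{thebibliography}{CGP}
\bibitem[BK]{blochkato} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem[Con]{conrad} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compositio Math. 148 (2012).
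\bibitem[CGP]{cgp} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[Jen]{jennings} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. 50 (1941).
\bibitem[Kah]{kahn} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France 134 (2006).
\bibitem[Kat]{kato} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology. I}, in \emph{Algebraic and Topological Theories}, Kinokuniya, 1986.
\bibitem[Laz]{lazard} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954).
\bibitem[Mat]{matsumoto} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).
\bibitem[Oes]{oesterle} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984), 13--88.
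\bibitem[OS]{overkampsuzuki} O. Overkamp, T. Suzuki, \emph{Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.
\bibitem[Pas]{passman} D. S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, 1977.
\bibitem[PR]{poonenrains} B. Poonen, E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012).
\bibitem[Ros1]{rospath} Z. Rosengarten, \emph{Pathological behavior of arithmetic invariants of unipotent groups}, Algebra Number Theory 15 (2021), 1593--1626; arXiv:1907.06225.
\bibitem[Ros2]{rospred} Z. Rosengarten, \emph{Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields}, Algebra Number Theory 15 (2021); arXiv:1806.10723.
\bibitem[Ros3]{rostate} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. 290 (2023).
\bibitem[Ros4]{rosperma} Z. Rosengarten, \emph{Permawound unipotent groups}, Transform. Groups (2024); arXiv:2303.15605.
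\bibitem[Ros5]{rosrigid} Z. Rosengarten, \emph{Rigidity and unirational groups}, arXiv:2307.04649.
\bibitem[Ser]{serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem[Ste]{steinberg} R. Steinberg, \emph{Lectures on Chevalley Groups}, Univ. Lecture Ser. 66, Amer. Math. Soc., 2016.
\bibitem[War]{warning} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935).
\end{thebibliography}

\end{document}
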